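\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\val}{\mathrm{val}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\NEE}{\textup{2-NEXPTIME}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\title{Deciding Temporal Inference in Factored Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\em Finite factored sets} are a framework for causal reasoning in which every partition of the observations counts as a variable, so that no level of description is fixed in advance. Its central task is {\em temporal inference}: given statements of conditional orthogonality and non-orthogonality, determine whether one variable precedes another in all their models. Garrabrant asked whether this task is decidable, and whether it can be carried out efficiently.

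We answer both questions. First, we show that it suffices to inspect models of doubly exponential size, and that this size is sometimes necessary. Second, we show that temporal inference is co-\NEE-complete, while deciding whether the statements have a model is \NEE-complete. The lower bounds already hold for unconditional statements. They are obtained from {\em layered constraint systems}, in which a polynomial number of observations controls a doubly exponential set, one layer at a time.
\end{abstract}

\section{Introduction}\label{sec:introduction}

We are concerned with recovering the {\em temporal order} of {\em variables} from their {\em orthogonality}.

A {\em variable} is any partition of a finite set $\Omega$ of possible observations. A system may therefore be described by fine and by coarse variables at once, and the variables may determine each other in arbitrary ways.

{\em Orthogonality} is a structural form of independence. One supposes that each observation is computed from finitely many {\em factors}, whose values can be chosen separately. The {\em history} of a variable consists of the factors on which it depends, and two variables are orthogonal when their histories are disjoint. There is also a conditional version of this notion.

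The {\em temporal order} is inclusion of histories: $X$ comes strictly before $Y$ when $Y$ depends on every factor that $X$ depends on, and on at least one more.

\subsection{The inference problem}

These notions are due to Garrabrant~\cite{garrabrant}, who proposed them as an alternative to causal graphs~\cite{pearl}. They have since been developed under the names of {\em factored space models}~\cite{fsm} and {\em structural independence}~\cite{mayer}. Their probabilistic meaning is given by the fundamental theorem of~\cite{garrabrant}: $X$ and $Y$ are orthogonal given $Z$ exactly when they are conditionally independent given $Z$ under every product distribution on the factors.

The factors are not observed. One is only given a {\em database} $D$ of orthogonality statements, each marked as true or false, and writes $X<_DY$ if $X$ comes strictly before $Y$ in every model of $D$. The definition bounds neither the number of factors nor their sizes. Garrabrant~\cite[Section~7]{garrabrant} leaves open whether $X<_DY$ is decidable, notes that a bound on the size of the relevant models would suffice, and further asks about efficient inference. We prove the following.

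\begin{theorem}\label{thm:main}
Deciding whether a database has a model is \NEE-complete. Deciding whether $X<_DY$ is co-\NEE-complete. Both lower bounds hold for databases with only unconditional statements, and the second holds even under the promise that $D$ has a model.
\end{theorem}

By the nondeterministic time hierarchy theorem~\cite{sfm}, neither problem can be solved in exponential time. Table~\ref{tab:results} collects the results.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
question & answer & upper bound & lower bound\\ \hline\hline
existence of a model & \NEE-complete & \ref{cor:upper} & \ref{thm:lower}\\ \hline
temporal inference & co-\NEE-complete & \ref{cor:upper} & \ref{thm:lower}\\ \hline
size of a smallest model & doubly exponential & \ref{thm:small} & \ref{prop:large}\\ \hline
existence of a model, fixed weight & NP-complete & \ref{prop:np} & \ref{prop:np}
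\end{tabular}
\caption{The results and where they are proved. Weight is introduced in Definition~\ref{def:database}.\label{tab:results}}
\end{table}

\subsection{A motivating example: Two bits}

The following example is from~\cite{garrabrant}. Let $\Omega=\{0,1\}^2$, let $X$ and $Y$ be the two bits, and let $W$ be their sum modulo $2$. Suppose the database says that $X$ is orthogonal to $W$, and that $W$ is not orthogonal to itself. Write $h$ for the history. Each of the three variables is a function of the other two, so that
\[
h(X)\subseteq h(Y)\cup h(W)\quad\text{and}\quad h(W)\subseteq h(X)\cup h(Y).
\]
Since $h(X)$ and $h(W)$ are disjoint, both are contained in $h(Y)$. Since $h(W)$ is non-empty, we obtain $X<_DY$.

Two kinds of information were combined here: the database, and the fact that only four of the eight triples of bits occur as values of $(X,Y,W)$. The lower bounds come from the same combination. Orthogonality forces a model to contain mixtures of its points, while $\Omega$ restricts what can be observed at these mixtures.

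\subsection{Structure of the paper and summary of contributions}

\begin{description}
\item[Section~\ref{sec:preliminaries}:] We recall factored sets and databases from~\cite{garrabrant}, and prove the elementary facts that we need. We claim no novelty here.
\item[Section~\ref{sec:small}:] We prove the small model theorem and deduce decidability. One of its two steps adapts a standard argument, which Fraser~\cite{fraser} used for a fixed causal graph.
\item[Section~\ref{sec:layered}:] We define layered constraint systems, and derive their hardness from a known tiling problem.
\item[Section~\ref{sec:translation}:] We translate layered constraint systems into databases and obtain the lower bounds. This translation is the main new construction.
\item[Section~\ref{sec:discussion}:] We discuss related work and the questions that remain.
\end{description}

\section{Preliminaries}\label{sec:preliminaries}

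We assume basic complexity theory. No familiarity with factored sets is needed.

\subsection{Notation, conventions and terminology}

A {\em variable} on a set is a function defined on that set. Only its partition into non-empty fibres, called {\em blocks}, is relevant. We write $(X,Y)$ for the pairing of two variables, $\mathbf 1$ for a constant variable, and $[\,\cdots]$ for the indicator of a condition. Given $f:S\to\Omega$ and a variable $X$ on $\Omega$, we also write $X$ for the variable $s\mapsto X(f(s))$ on $S$.

In an input to an algorithm, $\Omega$ is given as a list and each variable as a table. The class \NEE{} consists of the problems solvable in nondeterministic time $2^{2^{p(n)}}$ for some polynomial $p$. Hardness refers to polynomial-time many-one reductions.

\subsection{Factored sets}

\begin{definition}[Factored set]
A {\em finite factored set} is a product $S=\prod_{b\in B}S_b$, where $B$ is a finite set of {\em factors} and each $S_b$ is finite with at least two elements. Given $C\subseteq B$ and $s,t\in S$, the {\em chimera} $\chi_C(s,t)$ is the point that agrees with $s$ on $C$ and with $t$ outside $C$.
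\end{definition}

Comparing coordinates, we find that $\chi_C(s,s)=s$, and that any two chimera operations satisfy the interchange law
\begin{equation}\label{eq:interchange}
\chi_C\bigl(\chi_{C'}(s,t),\chi_{C'}(s',t')\bigr)=\chi_{C'}\bigl(\chi_C(s,s'),\chi_C(t,t')\bigr).
\end{equation}

\begin{definition}[History]
Let $X$ be a variable on $S$ and let $E\subseteq S$ be non-empty. A set $C\subseteq B$ {\em generates $X$ on $E$} if for all $s,t\in E$ we have $\chi_C(s,t)\in E$ and $X(\chi_C(s,t))=X(s)$. The {\em history} $h(X\mid E)$ is the least such set. We abbreviate $h(X\mid S)$ to $h(X)$.
\end{definition}

The least set exists: $B$ generates $X$ on $E$, and generating sets are closed under intersection because $\chi_{C\cap C'}(s,t)=\chi_C(\chi_{C'}(s,t),t)$.

\begin{definition}[Orthogonality and temporal order]
We write $X\perp Y\mid Z$ if $h(X\mid E)\cap h(Y\mid E)=\emptyset$ for every block $E$ of $Z$. The statement $X\perp Y\mid\mathbf 1$ is called {\em unconditional}, and is written $X\perp Y$. We write $X<Y$ if $h(X)\subsetneq h(Y)$.
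\end{definition}

\begin{proposition}\label{prop:essential}
A factor $b$ lies in $h(X)$ if and only if $X$ separates two points that differ only at $b$. Consequently $h((X,Y))=h(X)\cup h(Y)$, and $X\perp X$ holds if and only if $X$ is constant.
\end{proposition}
\begin{proof}
A set $C$ generates $X$ on $S$ exactly when $X$ is a function of the coordinates in $C$. Any such $C$ contains all the factors described in the statement. These factors also suffice, as the other coordinates can be changed one at a time without affecting $X$. The consequences are immediate.
\end{proof}

It will be convenient to witness orthogonality by a single set of factors.

\begin{definition}[Splitting]
A set $C\subseteq B$ {\em splits $(X,Y)$ on $E$} if for all $s,t\in E$ we have
\[
\chi_C(s,t)\in E,\qquad X(\chi_C(s,t))=X(s),\qquad Y(\chi_C(s,t))=Y(t).
\]
\end{definition}

\begin{lemma}\label{lma:splitting}
The histories $h(X\mid E)$ and $h(Y\mid E)$ are disjoint if and only if some set splits $(X,Y)$ on $E$. In that case, $h(X\mid E)$ is such a set.
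\end{lemma}
\begin{proof}
If $C$ splits $(X,Y)$ on $E$, then $C$ generates $X$ on $E$. Since $\chi_{B\setminus C}(t,s)=\chi_C(s,t)$, its complement generates $Y$ on $E$. Hence the histories are disjoint.

Conversely, suppose that $C=h(X\mid E)$ and $C'=h(Y\mid E)$ are disjoint. Let $s,t\in E$ and $r=\chi_C(s,t)$, so that $r\in E$ and $X(r)=X(s)$. The points $r$ and $t$ agree on $C'$, whence $r=\chi_{C'}(t,r)$ and $Y(r)=Y(t)$.
\end{proof}

\subsection{Databases and their models}

\begin{definition}[Database]\label{def:database}
A {\em database} on a non-empty finite set $\Omega$ is a pair $D=(O,N)$ of sets of statements $X\perp Y\mid Z$, where $X$, $Y$ and $Z$ are variables on $\Omega$. Its {\em weight} is the sum, over the statements in $O$, of the number of blocks of $Z$.
\end{definition}

\begin{definition}[Model]
A {\em model} on $\Omega$ is a finite factored set $S$ with a function $f:S\to\Omega$. It is a {\em model of $D$} if every statement in $O$ holds on $S$ and every statement in $N$ fails on $S$. We call $D$ {\em consistent} if it has a model, and write $X<_DY$ if $X<Y$ in all models of $D$.
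\end{definition}

\begin{remark}
The function $f$ need not be surjective. The definition in~\cite{garrabrant} also admits the empty factored set. This makes no difference, as it satisfies the same orthogonality statements and temporal relations as the one-point set.
\end{remark}

\section{Small models}\label{sec:small}

We reduce a model in two steps, first {\em merging} its factors and then {\em shrinking} each of them. Throughout, $D=(O,N)$ is a database of weight $k$, and $\cP$ is a set of $r$ variables on $\Omega$. Two models {\em agree on $\cP$} if they satisfy the same inclusions $h(P)\subseteq h(P')$ for $P,P'\in\cP$.

\begin{lemma}[Merging]\label{lma:merging}
Let $(S,f)$ be a model of $D$. For each statement $X\perp Y\mid Z$ in $O$ and each block $E\subseteq S$ of $Z$, choose a set splitting $(X,Y)$ on $E$. Let $B'$ be a partition of $B$ such that all the chosen sets, and all $h(P)$ with $P\in\cP$, are unions of classes. Then
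\[
S=\prod_{\beta\in B'}\Bigl(\prod_{b\in\beta}S_b\Bigr),
\]
regarded as having the set of factors $B'$, is a model of $D$ that agrees with the original one on $\cP$.
\end{lemma}
\begin{proof}
A subset of $B'$ has the same chimera operation as its union. Hence it generates a variable, or splits a pair, exactly when its union does. The chosen splitting sets are still available and no new ones appear, so by Lemma~\ref{lma:splitting} we have a model of $D$. For $P\in\cP$, the least generating subset of $B'$ is the one whose union is the original $h(P)$. Thus the inclusions between these histories are unchanged.
\end{proof}

\begin{lemma}[Shrinking]\label{lma:shrinking}
Every model of $D$ with at most $d$ factors agrees on $\cP$ with a model of $D$ that has at most $d$ factors, each of size at most $(|N|+r)2^{d+1}+1$.
\end{lemma}
\begin{proof}
We collect a set $W\subseteq S$ of witnesses, consisting of one arbitrary point together with the following.
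\begin{itemize}
\item For each statement $X\perp Y\mid Z$ in $N$, fix a block $E\subseteq S$ of $Z$ on which no set splits $(X,Y)$. For each $C\subseteq B$, include two points of $E$ showing that $C$ fails to do so.
\item For each $P\in\cP$ and each $C\subseteq B$ that does not generate $P$ on $S$, include two points showing this.
\end{itemize}
Then $|W|\leq(|N|+r)2^{d+1}+1$. Let $S'=\prod_{b\in B}\{w_b:w\in W\}$, and restrict $f$ to $S'$. This set contains $W$ and is closed under all chimera operations.

By closure, a set that splits $(X,Y)$ on $E$ also splits it on $E\cap S'$, whenever the latter is non-empty. Hence the statements in $O$ hold on $S'$. Each pair of witnesses has the same chimera in $S'$ as in $S$, with the same value of $f$. Hence the statements in $N$ fail on $S'$. For the same two reasons, the sets that generate $P\in\cP$ on $S'$ are exactly those that generate it on $S$.

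Finally, we delete the factors that have a single element in $S'$. They have no effect on chimeras, and so belong to no history.
\end{proof}

\begin{theorem}[Small models]\label{thm:small}
Let $d=2^{k+r}$. Every model of $D$ agrees on $\cP$ with a model of $D$ that has at most $\bigl((|N|+r)2^{d+1}+1\bigr)^d$ points.
\end{theorem}
\begin{proof}
Lemma~\ref{lma:merging} involves at most $k+r$ subsets of $B$. Put two factors in the same class if they belong to the same ones among these subsets. This gives at most $d$ classes. Now apply Lemma~\ref{lma:merging}, followed by Lemma~\ref{lma:shrinking}.
\end{proof}

\begin{corollary}[Decidability]\label{cor:upper}
Consistency is in \NEE, and temporal inference is in co-\NEE.
\end{corollary}
\begin{proof}
On an input of length $n$ we have $k,|N|\leq n$. Apply Theorem~\ref{thm:small} with $\cP=\emptyset$ or $\cP=\{X,Y\}$. If $D$ has a model, or a model in which $X<Y$ fails, then it has such a model with $2^{2^{O(n)}}$ points. We guess the model, and compute the histories by going through all subsets of $B$ and all pairs of points. Since $2^{|B|}\leq|S|$, this takes time polynomial in $n$ and $|S|$.
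\end{proof}

We also obtain a bound that depends on $\Omega$ alone.

\begin{corollary}\label{cor:omega}
Let $n=|\Omega|\geq2$. For every model on $\Omega$, there is a model with $2^{2^{2^{O(n\log n)}}}$ points that satisfies the same orthogonality statements and temporal relations. If only the unconditional statements and the temporal relations are to be preserved, then $2^{2^{O(n^2)}}$ points suffice.
\end{corollary}
\begin{proof}
Let $\cP$ consist of all partitions of $\Omega$, so that $r\leq n^n$. For the first claim, let $D$ record the truth value of every statement in the given model. Then $k,|N|\leq n^{3n+1}$, and Theorem~\ref{thm:small} applies.

For the second claim, let $D$ record only the unconditional statements. Associate to each factor $b$ the set of pairs $(f(s),f(t))$ such that $s$ and $t$ differ only at $b$, and group together the factors with the same set. There are at most $2^{n^2}$ classes. By Proposition~\ref{prop:essential}, every $h(P)$ is a union of classes, and by Lemma~\ref{lma:splitting} these histories may serve as the splitting sets. We conclude by Lemmas~\ref{lma:merging} and~\ref{lma:shrinking}.
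\end{proof}

\begin{remark}
Neither lemma uses finiteness of the sets $S_b$. Allowing finitely many infinite factors therefore changes neither consistency nor the relation $<_D$.
\end{remark}

\section{Layered constraint systems}\label{sec:layered}

Here we define the problem from which we reduce. It asks for a colouring of Boolean functions, subject to constraints that are computed by reading a function one argument at a time.

Fix $m\geq3$. For $0\leq i\leq m$, let $F_i$ be the set of functions $\varphi:\{0,1\}^m\to\{0,1\}$ that depend only on the first $i$ of their arguments $a_1,\dots,a_m$. We call $F_i$ the $i$th {\em layer}, and identify $F_0$ with $\{0,1\}$. For $e\in\{0,1\}$, we write $\varphi^{i,e}$ for the function obtained from $\varphi$ by substituting $e$ for $a_i$. Note that $\varphi\in F_i$ if and only if both $\varphi^{i,0}$ and $\varphi^{i,1}$ lie in $F_{i-1}$. Let $U\subseteq F_m$ be the set of functions that do not depend on $a_1$.

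\begin{definition}[Layered constraint system]\label{def:system}
A {\em layered constraint system} $\cL$ of height $m$ consists of:
\begin{itemize}
\item a finite set $Q\supseteq\{0,1\}$ of {\em states}, with functions $\delta_1,\dots,\delta_m:Q\times Q\to Q$,
\item a finite set $\Gamma$ of {\em colours}, with a relation $\rho(q)\subseteq\Gamma\times\Gamma$ for each $q\in Q$.
\end{itemize}
The {\em evaluations} $\val_i:F_i\to Q$ are defined recursively by $\val_0(c)=c$ and
\begin{equation}\label{eq:val}
\val_i(\varphi)=\delta_i\bigl(\val_{i-1}(\varphi^{i,0}),\val_{i-1}(\varphi^{i,1})\bigr).
\end{equation}
We require that $\rho(\val_m(0))$ is non-empty.
\end{definition}

\begin{definition}[Solution]
A {\em solution} of $\cL$ is a pair of functions $\theta_0,\theta_1:U\to\Gamma$ such that
\[
\bigl(\theta_0(\varphi^{1,0}),\theta_1(\varphi^{1,1})\bigr)\in\rho(\val_m(\varphi))\qquad\text{for all }\varphi\in F_m.
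\]
\end{definition}

The functions $\delta_i$ and $\rho$ are given as tables. A system thus has size polynomial in $m$, $|Q|$ and $|\Gamma|$, whereas $U$ has $2^{2^{m-1}}$ elements.

We use the following standard result. It is a consequence of~\cite[Theorem~6.1.2]{bgg}, and is used at this scale in~\cite{kazakov}.

\begin{theorem}[Tiling]\label{thm:tiling}
The following problem is \NEE-hard. The input is a finite set $\Gamma$, relations $R_h,R_v\subseteq\Gamma\times\Gamma$ and a word $w_0\cdots w_{n-1}\in\Gamma^n$ with $n\geq1$. Writing $M=2^{2^n}$, decide whether there is a function $\theta:\mathbb Z_M\times\mathbb Z_M\to\Gamma$ such that $\theta(x,0)=w_x$ for $0\leq x<n$, and for all $x$ and $y$,
\[
(\theta(x,y),\theta(x+1,y))\in R_h\quad\text{and}\quad(\theta(x,y),\theta(x,y+1))\in R_v.
\]
\end{theorem}

\begin{proposition}\label{prop:systems-hard}
Deciding whether a layered constraint system has a solution is \NEE-hard.
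\end{proposition}
\begin{proof}
Given an instance of the tiling problem, put $m=n+2$. For $2\leq i\leq m$, let $M_i=2^{2^{i-2}}$, so that $M_m=M$. At layer $i$ we read $a_3,\dots,a_i$ as the binary digits of a number $0\leq j<2^{i-2}$, with $a_3$ least significant. A function $\varphi\in F_i$ then encodes four integers in $[0,M_i)$:
\[
x=\sum_j\varphi(0,0,j)2^j,\quad y=\sum_j\varphi(0,1,j)2^j,\quad x'=\sum_j\varphi(1,0,j)2^j,\quad y'=\sum_j\varphi(1,1,j)2^j.
\]
For $i\geq3$, each of them is of the form $z_0+M_{i-1}z_1$, where the {\em low part} $z_0$ and the {\em high part} $z_1$ are the corresponding integers encoded by $\varphi^{i,0}$ and $\varphi^{i,1}$ at layer $i-1$.

Define $\rel_i(z,z')$ to be $\mathsf{eq}$ if $z'=z$, to be $\mathsf{succ}$ if $z'=z+1$, to be $\mathsf{wrap}$ if $(z,z')=(M_i-1,0)$, and to be $\mathsf{none}$ otherwise. For $i\geq3$, it is determined by the values of $\rel_{i-1}$ on the low and on the high parts, in this order:
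\[
(\mathsf{eq},\mathsf{eq})\mapsto\mathsf{eq},\quad(\mathsf{succ},\mathsf{eq})\mapsto\mathsf{succ},\quad(\mathsf{wrap},\mathsf{succ})\mapsto\mathsf{succ},\quad(\mathsf{wrap},\mathsf{wrap})\mapsto\mathsf{wrap},
\]
with all other pairs giving $\mathsf{none}$. Similarly, $\min(x,n)$ is determined by $\min(x_0,n)$, $\min(x_1,n)$ and the constant $\min(M_{i-1},n)$, while $\min(y,1)$ is determined by $\min(y_0,1)$ and $\min(y_1,1)$.

Let $\delta_1$ pair up two bits, so that $\delta_2$ receives all four values of a function in $F_2$. By the preceding paragraph, we can compute in polynomial time tables $\delta_2,\dots,\delta_m$ on $O(n)$ states such that
\[
\val_i(\varphi)=\bigl(\rel_i(x,x'),\rel_i(y,y'),\min(x,n),\min(y,1)\bigr)\qquad\text{for }i\geq2.
\]
The unused entries of the tables are filled in arbitrarily.

For a state $q=(r_1,r_2,\xi,\eta)$, let $\rho(q)$ consist of the pairs $(\gamma,\gamma')$ such that:
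\begin{itemize}
\item $\gamma=\gamma'$, if $r_1=r_2=\mathsf{eq}$,
\item $(\gamma,\gamma')\in R_h$, if $r_1\in\{\mathsf{succ},\mathsf{wrap}\}$ and $r_2=\mathsf{eq}$,
\item $(\gamma,\gamma')\in R_v$, if $r_1=\mathsf{eq}$ and $r_2\in\{\mathsf{succ},\mathsf{wrap}\}$,
\item $\gamma=w_\xi$, if $\xi<n$ and $\eta=0$.
\end{itemize}
On the remaining states, let $\rho$ be $\Gamma\times\Gamma$. We have $\rho(\val_m(0))=\{(w_0,w_0)\}$, so this is a layered constraint system.

At layer $m$, the encoding identifies $U$ with $\mathbb Z_M\times\mathbb Z_M$, sending $\varphi^{1,0}$ to $(x,y)$ and $\varphi^{1,1}$ to $(x',y')$. Every pair of positions arises from some $\varphi$. The first condition therefore says that $\theta_0=\theta_1$, and the other three say that this function is a tiling.
\end{proof}

\section{From layers to orthogonality}\label{sec:translation}

We now translate a layered constraint system $\cL$ into a database. Each layer contributes one orthogonality statement, whose chimera operation combines two functions from the layer below. A further statement allows us to change which layer is being observed.

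\subsection{The database}

Let $*$ be a new symbol, to be read as ``undefined''.

\begin{definition}[Observations]\label{def:observations}
The set $\Omega_\cL$ consists of the tuples with the following components:
\begin{itemize}
\item a {\em profile} $V=(V_0,\dots,V_m)$ with entries in $Q\cup\{*\}$,
\item {\em inputs} $X_i,Y_i\in Q\cup\{*\}$ for $1\leq i\leq m$,
\item {\em colours} $A_0,A_1\in\Gamma$,
\item a {\em selector} $K\in\{2,\dots,m\}\cup\{*\}$,
\end{itemize}
subject to the following conditions, where $i$ ranges over $1,\dots,m$ in the first three:
\begin{enumerate}
\item[(L1)] if $V_{i-1}\neq*$, then $V_i=\delta_i(V_{i-1},V_{i-1})$,
\item[(L2)] if $V_{i-1}\neq*$, and either $i=1$ or $K=i$, then $X_i=Y_i=V_{i-1}$,
\item[(L3)] if $X_i\neq*$ and $Y_i\neq*$, then $V_i=\delta_i(X_i,Y_i)$,
\item[(L4)] $V_m\neq*$ and $(A_0,A_1)\in\rho(V_m)$,
\item[(L5)] there is at most one $i\geq2$ with $(X_i,Y_i)\neq(*,*)$.
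\end{enumerate}
We regard each component as a variable on $\Omega_\cL$.
\end{definition}

\begin{definition}[Database of a system]\label{def:translation}
The database $D_\cL=(O,N)$ on $\Omega_\cL$ is as follows. The set $O$ consists of
\[
V\perp K,\qquad(X_1,A_0)\perp(Y_1,A_1),\qquad X_i\perp Y_i\quad(2\leq i\leq m).
\]
The set $N$ consists of $P_i\perp P_i$ for $2\leq i\leq m$, where $P_i=[V_0=0\text{ and }K=i]$. We further put $G=[V_0=1]$, and write $D_\cL^+$ for the result of adding $G\perp G$ to $N$.
\end{definition}

All these statements are unconditional. By Proposition~\ref{prop:essential}, those in $N$ merely require certain variables to be non-constant.

\begin{proposition}\label{prop:polynomial}
The set $\Omega_\cL$ and the databases $D_\cL$ and $D_\cL^+$ can be computed from $\cL$ in polynomial time.
\end{proposition}
\begin{proof}
By (L1) and (L4), a profile is determined by the position and the value of its first defined entry. This leaves at most $(m+1)|Q|$ profiles. By (L5), there are at most $m(|Q|+1)^4$ choices for the inputs. Including the colours and the selector, we obtain $O(m^3|Q|^5|\Gamma|^2)$ candidates, which we list and test.
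\end{proof}

\begin{remark}
The selector is what makes (L5) possible. If the inputs of all the layers were observed together, there could be exponentially many observations. The lower bounds depend on being able to look at the layers one at a time.
\end{remark}

\subsection{From solutions to models}

\begin{lemma}\label{lma:to-models}
The database $D_\cL$ is consistent. If $\cL$ has a solution, then $D_\cL$ has a model in which $G$ is non-constant and $G\perp K$.
\end{lemma}
\begin{proof}
We begin with the second claim. Let $(\theta_0,\theta_1)$ be a solution, and let $S$ be the set of pairs $(\varphi,\kappa)$ of functions
\[
\varphi:\{0,1\}^m\to\{0,1\}\quad\text{and}\quad\kappa:\{0,1\}^m\to\{2,\dots,m\}.
\]
This is a factored set with two factors, $\varphi(a)$ and $\kappa(a)$, for each $a\in\{0,1\}^m$. We define the components of $f(\varphi,\kappa)$ as follows, taking the value $*$ whenever the stated condition fails:
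\begin{itemize}
\item $V_i=\val_i(\varphi)$ if $\varphi\in F_i$,
\item $X_i=\val_{i-1}(\varphi^{i,0})$ if $\varphi^{i,0}\in F_{i-1}$, and either $i=1$ or $\kappa(a)=i$ for all $a$ with $a_i=0$,
\item $Y_i=\val_{i-1}(\varphi^{i,1})$ if $\varphi^{i,1}\in F_{i-1}$, and either $i=1$ or $\kappa(a)=i$ for all $a$ with $a_i=1$,
\item $A_0=\theta_0(\varphi^{1,0})$ and $A_1=\theta_1(\varphi^{1,1})$,
\item $K=i$ if $\kappa$ is constant with value $i$.
\end{itemize}

Let us check that this tuple lies in $\Omega_\cL$. If $\varphi\in F_{i-1}$, then $\varphi^{i,0}=\varphi^{i,1}=\varphi$, which gives (L1) and (L2). If $X_i$ and $Y_i$ are both defined, then $\varphi\in F_i$, and (L3) is equation~\eqref{eq:val}. Condition (L4) is the definition of a solution. For (L5), suppose that $i,j\geq2$ are distinct and each has a defined input. Then $\kappa$ equals $i$ on a set $\{a:a_i=e\}$ and equals $j$ on a set $\{a:a_j=e'\}$. This is impossible, as the two sets intersect.

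The profile depends only on $\varphi$ and the selector only on $\kappa$, so $V\perp K$ and $G\perp K$. The variable $X_i$ depends only on the factors with $a_i=0$, and $Y_i$ only on those with $a_i=1$. For $i=1$, the same holds for $A_0$ and $A_1$, respectively. Thus all the statements in $O$ hold.

Let $\kappa_j$ be the constant function with value $j$. The variable $P_i$ equals $1$ at $(0,\kappa_i)$, and equals $0$ at $(0,\kappa_j)$ for any $j\neq i$. Such a $j$ exists because $m\geq3$. Hence the statements in $N$ fail. Finally, $G$ separates $(0,\kappa_2)$ from $(1,\kappa_2)$.

For the first claim, fix $\varphi=0$ and keep only the factors $\kappa(a)$. Define $f$ as above, except that $(A_0,A_1)$ is a fixed element of $\rho(\val_m(0))$. The verification of (L1)--(L5), of $O$ and of $N$ goes through unchanged, and requires no solution. In particular, $\Omega_\cL$ is non-empty.
\end{proof}

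\subsection{From models to solutions}

In an arbitrary model, the factors need not be indexed by $\{0,1\}^m$. The splitting sets nevertheless assign such an index to each factor, and this is enough to represent every Boolean function by a point.

\begin{lemma}\label{lma:to-solutions}
Let $(S,f)$ be a model of $D_\cL$ in which $G$ takes the value $1$. Then there are points $g_0,g_1\in S$ and a function $\alpha:B\to\{0,1\}^m$ such that the points $p_\varphi$, defined for $\varphi\in F_m$ by
\begin{equation}\label{eq:points}
(p_\varphi)_b=\bigl(g_{\varphi(\alpha(b))}\bigr)_b,
\end{equation}
satisfy
\begin{equation}\label{eq:correct}
V_i(p_\varphi)=\val_i(\varphi)\qquad\text{for all }0\leq i\leq m\text{ and }\varphi\in F_i.
\end{equation}
Moreover, $\cL$ has a solution.
\end{lemma}
\begin{proof}
Since each $P_i$ is non-constant, there are points $k_2,\dots,k_m$ with $V_0(k_i)=0$ and $K(k_i)=i$. Put $g_0=k_2$, and choose $g_1$ with $V_0(g_1)=1$. By Lemma~\ref{lma:splitting}, there are sets $H,C_1,\dots,C_m\subseteq B$ such that, on $S$,
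\begin{itemize}
\item $H$ splits $(V,K)$,
\item $C_1$ splits $((X_1,A_0),(Y_1,A_1))$,
\item $C_i$ splits $(X_i,Y_i)$ for $i\geq2$.
\end{itemize}
Set $\alpha(b)_i=0$ if $b\in C_i$, and $\alpha(b)_i=1$ otherwise. If $\alpha(b)_i=e$, then $\varphi$ and $\varphi^{i,e}$ agree at $\alpha(b)$. Therefore
\begin{equation}\label{eq:expansion}
p_\varphi=\chi_{C_i}\bigl(p_{\varphi^{i,0}},p_{\varphi^{i,1}}\bigr)\qquad\text{for all }\varphi\in F_m\text{ and }1\leq i\leq m.
\end{equation}
We prove~\eqref{eq:correct} by induction on $i$.

\paragraph{Base case.} For a constant function $c\in F_0$ we have $p_c=g_c$, and $V_0(g_c)=c$.

\paragraph{Inductive case.} Let $i\geq1$. For $\psi\in F_m$, put $s_\psi=p_\psi$ if $i=1$, and $s_\psi=\chi_H(p_\psi,k_i)$ if $i\geq2$. By the choice of $H$, we have $V(s_\psi)=V(p_\psi)$, and also $K(s_\psi)=i$ when $i\geq2$.

Now let $\varphi\in F_i$, and write $q_e=\val_{i-1}(\varphi^{i,e})$. The induction hypothesis gives $V_{i-1}(s_{\varphi^{i,e}})=q_e$. Condition (L2) then yields
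\[
X_i(s_{\varphi^{i,0}})=q_0\quad\text{and}\quad Y_i(s_{\varphi^{i,1}})=q_1.
\]
Next, $s_\varphi=\chi_{C_i}(s_{\varphi^{i,0}},s_{\varphi^{i,1}})$. For $i=1$ this is~\eqref{eq:expansion}, while for $i\geq2$ we use the interchange law~\eqref{eq:interchange}:
\[
\chi_{C_i}\bigl(\chi_H(p_{\varphi^{i,0}},k_i),\chi_H(p_{\varphi^{i,1}},k_i)\bigr)
=\chi_H\bigl(\chi_{C_i}(p_{\varphi^{i,0}},p_{\varphi^{i,1}}),k_i\bigr)=\chi_H(p_\varphi,k_i).
\]
Since $C_i$ splits $(X_i,Y_i)$, it follows that $X_i(s_\varphi)=q_0$ and $Y_i(s_\varphi)=q_1$. By (L3),
\[
V_i(p_\varphi)=V_i(s_\varphi)=\delta_i(q_0,q_1)=\val_i(\varphi),
\]
which completes the induction.

\medskip
To obtain a solution, define $\theta_e(\psi)=A_e(p_\psi)$ for $\psi\in U$. By~\eqref{eq:expansion} with $i=1$ and the choice of $C_1$, we have $A_e(p_\varphi)=\theta_e(\varphi^{1,e})$ for every $\varphi\in F_m$. Condition (L4) at $p_\varphi$, together with~\eqref{eq:correct} for $i=m$, says exactly that $(\theta_0,\theta_1)$ is a solution.
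\end{proof}

\subsection{Lower bounds}

\begin{theorem}[Hardness]\label{thm:lower}
For every layered constraint system $\cL$, the database $D_\cL$ is consistent, and the following are equivalent:
\begin{enumerate}
\item[(1)] $\cL$ has a solution,
\item[(2)] $D_\cL^+$ is consistent,
\item[(3)] $G<_{D_\cL}K$ fails.
\end{enumerate}
Consequently, for databases of unconditional statements, consistency is \NEE-hard, and temporal inference from a consistent database is co-\NEE-hard.
\end{theorem}
\begin{proof}
Consistency of $D_\cL$ is part of Lemma~\ref{lma:to-models}. If (1) holds, that lemma gives a model of $D_\cL$ in which $h(G)$ is non-empty and disjoint from $h(K)$. This is a model of $D_\cL^+$ in which $G<K$ fails, so (2) and (3) hold.

If (1) fails, then by Lemma~\ref{lma:to-solutions} the variable $G$ is constantly $0$ in every model of $D_\cL$. Hence (2) fails. In every such model $K$ takes the values $2$ and $3$, so that $h(G)=\emptyset\subsetneq h(K)$. Hence (3) fails as well.

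Hardness now follows from Propositions~\ref{prop:systems-hard} and~\ref{prop:polynomial}.
\end{proof}

Together with Corollary~\ref{cor:upper}, this proves Theorem~\ref{thm:main}.

\begin{remark}
The hardness of inference does not rely on the earlier variable being constant. Replace $\Omega_\cL$ by $\Omega_\cL\times\{0,1\}$, and require the new bit $J$ to be non-constant and orthogonal to the first component. A model of $D_\cL$ extends to this database by adding one factor. By Proposition~\ref{prop:essential}, we have $(G,J)<(K,J)$ exactly when $G<K$.
\end{remark}

The same translation shows that the doubly exponential bound of Theorem~\ref{thm:small} cannot be replaced by an exponential one.

\begin{proposition}[Large models]\label{prop:large}
For each $m\geq3$, there is a consistent database of $2m+1$ unconditional statements on a set of size $O(m^3)$, all of whose models have at least $2^m$ factors and at least $2^{2^m}$ points.
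\end{proposition}
\begin{proof}
Let $\cL$ have $Q=\{0,1\}$, a single colour, $\rho(q)=\Gamma\times\Gamma$, and disjunction as each $\delta_i$. Then $\val_m(\varphi)=0$ only for $\varphi=0$. The system has a solution, so $D_\cL^+$ is consistent.

Take any model of $D_\cL^+$ and apply Lemma~\ref{lma:to-solutions}. Given $a\in\{0,1\}^m$, let $\varphi$ be the indicator of $\{a\}$. By~\eqref{eq:correct}, the variable $V_m$ separates $p_\varphi$ from $p_0$. By~\eqref{eq:points}, these points can differ only at factors $b$ with $\alpha(b)=a$. Thus $\alpha$ is surjective, whence $|B|\geq2^m$ and $|S|\geq2^{2^m}$.
\end{proof}

We close by noting that the complexity drops once the weight is bounded.

\begin{proposition}\label{prop:np}
For each fixed $k\geq1$, consistency of databases of weight at most $k$ is NP-complete.
\end{proposition}
\begin{proof}
For fixed $k$ and $r=0$, the bound in Theorem~\ref{thm:small} is polynomial in $|N|$. Membership in NP follows as in Corollary~\ref{cor:upper}.

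For hardness, take a propositional formula in conjunctive normal form with at least one variable. Let $L$ consist of all the literals together with a new symbol $\top$, and let $\Omega\subseteq L\times L$ consist of the pairs that are not complementary literals. Write $X$ and $Y$ for the projections. Let $O=\{X\perp Y\}$, and let $N$ require $[X=Y\text{ and }X\in c]$ to be non-constant for each clause $c$.

Given a satisfying assignment, let $T$ consist of $\top$ and the true literals. Then the inclusion $T\times T\to\Omega$ is a model. Conversely, in any model, the literals $\ell$ with $(\ell,\ell)\in f(S)$ meet every clause. No two of them are complementary, since otherwise Lemma~\ref{lma:splitting} would give a chimera on which $(X,Y)$ takes a value $(\ell,\neg\ell)\notin\Omega$. Hence the formula is satisfiable.
\end{proof}

\section{Discussion and future work}\label{sec:discussion}

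The upper and the lower bound have a common source. A database of weight $k$ supplies at most $k$ chimera operations, and these can distinguish at most $2^k$ classes of factors. Section~\ref{sec:small} shows that nothing finer is needed to satisfy the database. Section~\ref{sec:translation} shows that a polynomial number of observations can force exponentially many classes to occur, and can impose constraints on the resulting product.

\subsection{Related work}

\paragraph{Factored sets.} Garrabrant~\cite{garrabrant} infers temporal relations from particular databases by direct arguments. The later works~\cite{fsm,mayer} characterise structural independence by means of histories, in the finite and in the measure-theoretic setting. We are not aware of an earlier decision procedure or complexity bound for temporal inference.

\paragraph{Causal graphs.} Verma and Pearl~\cite{verma-pearl} ask whether a list of independences is explained by a directed acyclic graph on the given variables. There, the candidate models are finite in number from the outset. Fraser~\cite{fraser} decides which supports are compatible with a given graph with latent variables, by keeping only the latent values that witness the possible events. Lemma~\ref{lma:shrinking} uses the same idea, which is also familiar from finite models of universal sentences~\cite{bgg}. In our setting the latent structure is not part of the input, and Proposition~\ref{prop:large} shows that it may have to contain exponentially many factors.

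\paragraph{Probabilistic independence.} Implication between conditional independence statements is undecidable when the ranges of the variables are unbounded, by the work of Li~\cite{li} and of K\"uhne and Yashfe~\cite{kuhne-yashfe}. For bounded ranges it is co-NEXPTIME-hard, by the work of Makowski~\cite{makowski}. Both Li and Makowski encode tilings. These results concern independence in a single distribution, whereas orthogonality is independence under all distributions of the factors.

\paragraph{Succinct encodings.} Equations~\eqref{eq:val} and~\eqref{eq:expansion} are forms of the Shannon expansion that underlies ordered binary decision diagrams~\cite{bryant}. Representing the coordinates of a doubly exponential grid by exponentially long counters is a standard device, used for example in~\cite{kazakov}.

\subsection{Further theoretical developments}

\paragraph{Complete databases.} A database is {\em complete} if it decides every statement about $\Omega$~\cite{garrabrant}. Corollary~\ref{cor:upper} applies to such databases, but our lower bounds do not, as a complete database is exponentially larger than $\Omega$. Their exact complexity remains open.

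\paragraph{Size in terms of the observations.} For unconditional statements, Corollary~\ref{cor:omega} and Proposition~\ref{prop:large} show that the necessary size of a model is doubly exponential in a power of $|\Omega|$. For conditional statements there is a gap of one exponential between our two bounds, when they are measured in $|\Omega|$ alone.

\paragraph{Unbounded ranges.} One may also ask which implications between orthogonality statements hold when the variables have no prescribed ranges. A single conditional statement can then require arbitrarily many splitting sets, so that Lemma~\ref{lma:merging} no longer bounds the number of factors. We do not know whether this problem is decidable.

\end{document}
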